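\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Mild mixing and rigid factors]{A minimal system without rigid factors need not be mildly mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a strictly ergodic subshift which is disjoint from every minimal rigid system but is not topologically mildly mixing. We also construct a nontrivial strictly ergodic system which is both rigid and topologically mildly mixing. Thus the Furstenberg--Weiss characterization of mild mixing fails for minimal systems, whichever of the three notions of rigidity of Glasner and Maon is used.
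\end{abstract}
\maketitle

\section{Introduction}
Mild mixing entered ergodic theory in 1978 with a theorem of Furstenberg and Weiss \cite{FW}: an ergodic probability preserving transformation has ergodic product with every conservative ergodic transformation if and only if it has no nontrivial rigid factor. Both sides of this equivalence have topological versions. Following Glasner and Maon \cite{GM}, a homeomorphism $T$ of a compact metric space $X$ is \textit{rigid} if there are integers $\tau_i\to\infty$ such that
$$
\lim_{i\to\infty}T^{\tau_i}(x)=x\quad\text{for every }x\in X.
$$
It is \textit{uniformly rigid} if the convergence can be made uniform, and \textit{weakly rigid} if it is only required on each finite set, along a sequence depending on the set. Glasner and Weiss \cite{GW} and, independently, Huang and Ye \cite{HY} called $(X,T)$ \textit{mildly mixing} if its product with every transitive system is transitive. They showed that such a system has no nontrivial uniformly rigid factor.

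For weak mixing the analogy with ergodic theory is complete: a minimal system is weakly mixing exactly when it has no nontrivial equicontinuous factor (see \cite{GW}). For mild mixing, the papers \cite{GW,HY} give one implication. To our knowledge the other has been open since they appeared.

\begin{que}\label{que}
Is every minimal system without nontrivial uniformly rigid factors mildly mixing?
\end{que}

We give a negative answer in Section~\ref{sec:que}. Minimal systems can have very few factors, so one might try to rescue the statement by assuming disjointness, or by testing against all rigid systems. Neither change helps.

\begin{thm}\label{main}
There is a strictly ergodic subshift $(\Sigma,\sigma)$ which is not mildly mixing and has the following properties for every rigid system $(Y,S)$:
\begin{enumerate}[(i)]
\item if $(Y,S)$ is transitive, then $(\Sigma\times Y,\sigma\times S)$ is transitive;
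\item if $(Y,S)$ is minimal, then $(\Sigma\times Y,\sigma\times S)$ is minimal.
\end{enumerate}
\end{thm}

The construction resembles that of Boro\'nski, Kupka and Oprocha \cite{BKO}, who built on the graph covers of \cite{AGW,Shim}. They combined mixing with complete scrambling, which earlier weakly mixing examples owed to uniform rigidity. Their $n$-th graph consists of a base loop and cycles of degrees $1,\dots,n$. Each degree is reproduced at all later levels, and one cycle of each level covers the whole preceding graph. Waiting on the base loop produces the hitting times, while the degrees control individual orbits.

We use a similar triangular scheme to separate rigidity from mild mixing. Our paths of degree $m$ leave the base at a rate which does not decay with the level, and this supplies hitting times. The rate does decay with $m$, and this keeps the system nearly periodic along an IP set. Unlike the finite graphs of \cite{BKO}, ours are graphs whose points are periodic sequences, and the base changes with the level so that the limit is minimal. Slowly varying sequences in $[0,1]^\Z$ go back to Katznelson and Weiss \cite{KW}. We deduce disjointness from a pair $(z,\sigma z)$ in the manner of Furstenberg, Keynes and Shapiro \cite{FKS}.

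A second variant of the construction shows that for pointwise rigidity the other implication fails as well.

\begin{thm}\label{main:2}
There is a nontrivial strictly ergodic system which is rigid and mildly mixing.
\end{thm}

Minimal rigid systems which are not uniformly rigid were found by K\"orner \cite{K} and in \cite{GM}. Those examples are almost automorphic, whereas the system of Theorem~\ref{main:2} has no nontrivial uniformly rigid factor. Mild mixing cannot be improved to mixing here, since a nontrivial minimal mixing system is never rigid \cite{GM}.

\section{Preliminaries}

Throughout, a \textit{system} is a homeomorphism of a compact metric space. It is \textit{strictly ergodic} if it is minimal and has only one invariant Borel probability measure. The group of dyadic integers is denoted by $\Z_2$. A function on $\Z$ whose period is a power of $2$ is also regarded as a function on $\Z_2$.

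\subsection{Transitivity and rigidity}
For $U,V\subset X$ put $N(U,V)=\{n>0: T^n(U)\cap V\neq\emptyset\}$. The system is \textit{transitive} if $N(U,V)\neq\emptyset$ for all nonempty open $U,V$. Two minimal systems are \textit{disjoint} if their product is minimal. An \textit{IP set} consists of the sums of all nonempty finite subsequences of an infinite sequence of positive integers. We need the following criterion from \cite{GW,HY}.

\begin{lem}\label{lem:crit}
A system is mildly mixing if and only if $N(U,V)\cap(F-F)\neq\emptyset$ for all nonempty open sets $U,V$ and every IP set $F$.
\end{lem}

Pointwise convergence $S^{\tau_i}\to\id$ gives no direct control of $S^{2\tau_i}$. The next lemma is our substitute.

\begin{lem}\label{lem:rigid}
Let $(Y,S)$ be rigid along $(\tau_i)$, let $W$ be an open neighborhood of $y\in Y$, and let $K\geq1$ be an integer. There is a finitely supported $\kappa\in\{0,\dots,K\}^\N$ such that $\max_i\kappa_i=K$ and $S^{t(\kappa)}y\in W$, where $t(\kappa)=\sum_i\kappa_i\tau_i$.
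\end{lem}

\begin{proof}
Let $E\subset\{0,\dots,K\}^\N\times Y$ be the closure of the set of pairs $(\kappa,S^{t(\kappa)}y)$ with $\kappa$ finitely supported. If $(\kappa,w)\in E$ and $\kappa_i<K$, then increasing $\kappa_i$ by one and replacing $w$ by $S^{\tau_i}w$ gives another point of $E$.

We claim that for $k=0,\dots,K$ there is $(\kappa,w)\in E$ with $w\in W$ and $\kappa_i=k$ for infinitely many $i$. For $k=0$ take $(0,y)$. Given such a pair for some $k<K$, choose $\eta>0$ so that $W$ contains the closed $\eta$-ball around $w_0=w$. By rigidity we can successively choose $i_1<i_2<\dots$ with $\kappa_{i_l}=k$ so that $w_l=S^{\tau_{i_l}}w_{l-1}$ is within $2^{-l}\eta$ of $w_{l-1}$. The corresponding points of $E$ converge to a pair as required for $k+1$.

Finally, approximate the pair obtained for $k=K$ by one with finite support.
\end{proof}

\subsection{Graphs and covers}
We give $[0,1]^\Z$ the product topology and the shift $(\sigma x)(t)=x(t+1)$, and write $\|x-y\|=\sup_t|x(t)-y(t)|$. A \textit{graph of period $P$} is a connected $\sigma$-invariant set of $P$-periodic sequences which is the union of finitely many continuous paths. Any two points of a graph $\Gamma$ are joined by a path whose image is all of $\Gamma$.

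A \textit{cover} of $\Gamma$ is a continuous $1$-periodic surjection $\gamma\colon\R\to\Gamma$. If $P'$ is a large multiple of $P$, the $P'$-periodic sequence $t\mapsto\gamma(t/P')(t)$ runs slowly through the whole graph. It plays the role of a cycle of the next level.

For $r\in\R$ we write $\cut{r}=\min\{1,\max\{0,r\}\}$ and $e(r)=\dist(r,\frac12+\Z)$.

\section{Two special homeomorphisms}
\subsection{Construction of $X_A$ and $X_B$}
The construction has two variants, A and B, which differ only in formulas \eqref{eq:A} and \eqref{eq:B}. Put $\eps_n=4^{-n-2}$. We define graphs $\Gamma_n$ of period $P_n$, each $P_n$ a power of $2$, with base points $z_n\in\Gamma_n$, and integers $0<k_1<k_2<\dots$.

Let $P_1=1$, let $\Gamma_1$ consist of all constant sequences, and let $z_1=0$. Suppose that $\Gamma_n$, $P_n$ and $z_n$ are given. Choose a path $\alpha_n$ from $[0,1]$ onto $\Gamma_n$ with $\alpha_n(0)=z_n$ and $\alpha_n(1)=\sigma z_n$. Extend it to $[0,2]$ by $\alpha_n(r+1)=\sigma\alpha_n(r)$. Take $k_n$ so large that
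\begin{equation}\label{eq:k}
\|\alpha_m(r)-\alpha_m(r')\|\leq\eps_n\quad\text{whenever } m\leq n\text{ and }|r-r'|\leq4/k_n.
\end{equation}
For $r\in[0,1]$ and $\theta\in\R$ let
$$
\gamma_{n,r}(\theta)=\alpha_n\big(\cut{1-e(\theta)/\eps_n}+\cut{(r-e(\theta))/\eps_n}\big).
$$
Then $\gamma_{n,0}$ is a cover of $\Gamma_n$ and $\gamma_{n,1}=\sigma\gamma_{n,0}$. Choose $P_{n+1}$ so large that
\begin{gather}
P_{n+1}\geq(k_n+4)^2P_n/\eps_n,\label{eq:P}\\
\|\gamma_{n,r}(\theta)-\gamma_{n,r}(\theta')\|\leq\eps_n\quad\text{for all $r$, whenever }|\theta-\theta'|\leq2P_n/P_{n+1}.\label{eq:slow}
\end{gather}
The \textit{base path} of level $n+1$ is
$$
c_{n+1,0}(r)(t)=\gamma_{n,r}\Big(\frac{t+r}{P_{n+1}}\Big)(t),\qquad r\in[0,1],\ t\in\Z.
$$
Put $z_{n+1}=c_{n+1,0}(0)$, and observe that $c_{n+1,0}(1)=\sigma z_{n+1}$.

Next we attach to $z_{n+1}$ paths of degrees $m=1,\dots,n$. Write
$$
d_j(t)=\dist(t,P_{j+1}\Z)/P_j,\qquad e_j(t)=e(t/P_{j+1}).
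$$
If $e_j(t)\geq\eps_j$, then $z_{j+1}(t)=z_j(t)$. Hence \eqref{eq:P} gives
\begin{equation}\label{eq:wait}
e_j(s)\geq2\eps_j\ \text{ and }\ d_j(t-s)\leq k_j+4\quad\Longrightarrow\quad z_{j+1}(t)=z_j(t).
\end{equation}
A \textit{center} of degree $m$ and level $n+1$ is an $s\in P_m\Z$ with $e_j(s)\geq2\eps_j$ for $m\leq j\leq n$. Thus $z_{n+1}$ waits on $z_m$ around each center. In variant A there is one \textit{gauge} of degree $m$ and level $n+1$, namely
\begin{equation}\label{eq:A}
\rho(t)=\max_{m\leq j\leq n}\frac{d_j(t)}{k_m}.
\end{equation}
In variant B there is one gauge for each $I\subset\{m+1,\dots,n\}$ with $|I|\leq2k_m$, namely
\begin{equation}\label{eq:B}
\rho(t)=\max_{m\leq j\leq n}\frac{d_j(t)}{k_j}+\sum_{j\in I}\frac{d_j(t)}{k_m}.
\end{equation}
Each gauge is even, subadditive and $P_{n+1}$-periodic. For every center $s$ and gauge $\rho$ of degree $m$, put $b(t)=\cut{1-\rho(t-s)}$ and define a \textit{path of degree $m$} by
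$$
c^{s,\rho}_{n+1,m}(r)(t)=
\begin{cases}
\alpha_m(rb(t))(t)&\text{if }b(t)>0,\\
z_{n+1}(t)&\text{if }b(t)=0,
\end{cases}
\qquad r\in[0,1].
$$
In both variants
\begin{equation}\label{eq:supp}
b(t)>0\quad\Longrightarrow\quad d_j(t-s)<k_j\ \text{ for }m\leq j\leq n,
\end{equation}
so by \eqref{eq:wait} this path starts at $z_{n+1}$. It depends on $s$ only modulo $P_{n+1}$.

Let $\Gamma_{n+1}$ be the union of all shifts of the base path and of the paths of degrees $1,\dots,n$. It is a graph of period $P_{n+1}$, and the induction is complete.

By \eqref{eq:wait} with $s=0$, we have $z_n=z_m$ on $[-2P_m,2P_m]$ for all $n\geq m$.

\begin{defn}
Let $z=\lim_nz_n$ and let $X$ be the closure of $\{\sigma^tz:t\in\Z\}$. We write $X_A$ or $X_B$ when the variant matters.
\end{defn}

\subsection{Properties of $X_A$ and $X_B$}
Call an integer $a$ \textit{$m$-short} if $d_j(a)\leq2$ for all $j\geq m$. Every $a$ with $|a|\leq2P_m$ is $m$-short. Since $P_1+\dots+P_j\leq2P_j$, so is every element of
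$$
A=\Big\{\sum_{j=1}^n\omega_jP_j: n\geq1,\ \omega_j\in\{-1,0,1\}\Big\}.
$$

\begin{lem}\label{lem:gauge}
Let $\rho$ be a gauge of degree $m$.
\begin{enumerate}[(i)]
\item If $|a|\leq2P_m$, then $\rho(a)\leq4/k_m$.
\item In variant A, $\rho(a)\leq2/k_m$ for every $m$-short $a$.
\item In variant B, $\rho(P_l)\leq4/k_m$ for all $l$, and $\rho(P_l)\leq2/k_l$ if $l>m$ and $l\notin I$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) use $d_j(a)\leq2P_m/P_j$ and $\sum_{j>m}P_m/P_j\leq1$. Part (ii) is immediate. In (iii) we may assume $l>m$, by (i). We have $d_j(P_l)=0$ for $j<l$ and $d_j(P_l)=P_l/P_j$ for $j\geq l$. So the maximum in \eqref{eq:B} is at most $1/k_l$. By \eqref{eq:P}, the terms of the sum with $j\neq l$ contribute at most $2P_l/P_{l+1}\leq1/k_l$. The term $j=l$, if present, equals $1/k_m$.
\end{proof}

The next lemma compares each level with the earlier ones.

\begin{lem}\label{lem:local}
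Let $t\in\Z$.
\begin{enumerate}[(i)]
\item If $x=c_{n+1,0}(r)$, there is $x'\in\Gamma_n$ such that $x(t)=x'(t)$ and $|x(t+a)-x'(t+a)|\leq\eps_n$ for $|a|\leq2P_n$.
\item If $x=c^{s,\rho}_{n+1,m}(r)$, put $x'=\alpha_m(rb(t))\in\Gamma_m$. At least one of the following holds, and \textup{(b)} holds whenever $b(t)>0$:
\begin{enumerate}[(a)]
\item $x(t+a)=z_{n+1}(t+a)$ for all $m$-short $a$;
\item $x(t)=x'(t)$, and $|x(t+a)-x'(t+a)|\leq\eps_l$ whenever $a$ is $m$-short, $l\geq m$ and $\rho(a)\leq4/k_l$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:slow}. In (ii), if $b(t+a)=0$ for all $m$-short $a$, we have (a). Otherwise \eqref{eq:supp} gives $d_j(t+a-s)\leq k_j+4$ for all $m$-short $a$ and $m\leq j\leq n$. Then $z_{n+1}(t+a)=z_m(t+a)$ by \eqref{eq:wait}. Consequently $x(t+a)=\alpha_m(rb(t+a))(t+a)$, whether or not $b(t+a)$ vanishes. Since $|b(t+a)-b(t)|\leq\rho(a)$, condition \eqref{eq:k} gives (b).
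\end{proof}

We will prove several shift-invariant estimates on $\Gamma_n$ by induction. In each step it suffices to consider the unshifted paths. We always treat the base path first. This covers $z_{n+1}$, and hence also alternative (a).

\begin{lem}\label{lem:limit}
For each $y\in\Gamma_n$, some point of $X$ is within $\eps_n$ of $y$ on $[-P_n,P_n]$. In particular, if $y_n\in\Gamma_n$, then all limit points of $(y_n)$ belong to $X$.
\end{lem}

\begin{proof}
Write $y=\gamma_{n,0}(\theta)$ with $\theta\in[0,1]$. Take $t\in P_n\Z\cap[0,P_{n+1}]$ with $|t-\theta P_{n+1}|\leq P_n$. For $|a|\leq P_n$ we have $z(t+a)=z_{n+1}(t+a)$, and by \eqref{eq:slow} this is within $\eps_n$ of $y(t+a)=y(a)$.
\end{proof}

Thus $X$ contains a point with $x(0)\geq1-\eps_1=63/64$, as well as the point $z$ with $z(0)=0$. In particular, it is nontrivial.

We record a counting estimate. For $j\geq m$ and $t\in\Z$,
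\begin{equation}\label{eq:count}
\text{the proportion of $s\in P_m\Z$ with $e_j(s+t)<2\eps_j$ is at most }5\eps_j.
\end{equation}
Indeed, the condition describes an arc of length $4\eps_j$, and the points $(s+t)/P_{j+1}$ are equally spaced with gaps $P_m/P_{j+1}\leq\eps_j$.

\begin{lem}\label{lem:se}
The system $(X,\sigma)$ is strictly ergodic. Its invariant measure $\mu$ is the image of Haar measure under a measurable map $\pi\colon\Z_2\to X$ satisfying $\pi(s+1)=\sigma\pi(s)$ almost everywhere.
\end{lem}

\begin{proof}
Fix $q$ and define
\begin{align*}
D_q(x,t)&=\min_{h\in\Z}\frac1{P_q}\sum_{u=0}^{P_q-1}|x(t+u)-z_q(h+u)|,\\
\Delta_q(x,t)&=\frac1{P_{q+1}}\sum_{v=0}^{P_{q+1}-1}D_q(x,t+v).
\end{align*}
The number $\Delta_q(x,t)$ depends only on the restriction of $x$ to the window $[t,t+2P_{q+1}]$, and is $1$-Lipschitz in the supremum norm on this window. We claim that
\begin{equation}\label{eq:Delta}
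\Delta_q(x,t)\leq6\eps_q+\sum_{q<j<n}\eps_j\qquad(n>q,\ x\in\Gamma_n,\ t\in\Z).
\end{equation}

Modulo $1$, outside at most three arcs of total length at most $4\eps_q$, the map $\gamma_{q,r}$ is locally constant with value $z_q$ or $\sigma z_q$. So for $x=c_{q+1,0}(r)$ we have $D_q(x,t)=0$ for all but at most $4\eps_qP_{q+1}+3(P_q+1)$ values of $t$ in a period. Hence $\Delta_q(x,t)\leq5\eps_q$.

Now consider level $n+1$, where $n\geq q$. For the base path with $n>q$, and for paths of degree $m>q$, the claim follows from the induction hypothesis and Lemmas~\ref{lem:gauge}(i) and~\ref{lem:local}.

Let $x$ lie on a path of degree $m\leq q$. If $b$ vanishes on the window, then $x=z_{n+1}$ there. Otherwise \eqref{eq:supp} and \eqref{eq:wait}, applied for $q<j\leq n$, show that $z_{n+1}=z_{q+1}$ on the whole window. Moreover, $x$ differs from $z_{n+1}$ only on $\{u:d_q(u-s)<k_q\}$, a $P_{q+1}$-periodic set of density at most $\eps_q$. Therefore
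$$
\Delta_q(x,t)\leq\Delta_q(z_{q+1},t)+\eps_q\leq6\eps_q.
$$
This proves \eqref{eq:Delta}.

Passing to the limit gives $\Delta_q\leq7\eps_q$ on $X$. Thus $\int D_q(x,0)\,d\nu(x)\leq7\eps_q$ for every invariant probability measure $\nu$ on $X$. If $g$ is a Lipschitz function of finitely many coordinates, there is $C$, independent of $q$ and $x$, such that
$$
\Big|\frac1{P_q}\sum_{u=0}^{P_q-1}g(\sigma^ux)-\frac1{P_q}\sum_{u=0}^{P_q-1}g(\sigma^uz_q)\Big|\leq C\Big(D_q(x,0)+\frac1{P_q}\Big).
$$
Integrating and letting $q\to\infty$, we see that $\int g\,d\nu$ does not depend on $\nu$. So there is only one invariant measure $\mu$.

By \eqref{eq:count} and the Borel--Cantelli lemma, $\pi(s)=\lim_n\sigma^sz_n$ exists for almost every $s\in\Z_2$. It belongs to $X$ by Lemma~\ref{lem:limit}. The map $\pi$ is equivariant, so it sends Haar measure to $\mu$.

By \eqref{eq:count} again, the set of $s\in P_m\Z_2$ with $e_j(s)\geq2\eps_j$ for all $j\geq m$ has positive measure. For such $s$ we have $\pi(s)=z_m=z$ on $[-2P_m,2P_m]$. Hence $z$ lies in the support of $\mu$, which is therefore $X$. A uniquely ergodic system whose measure has full support is minimal.
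\end{proof}

The following lemma is the source of all our hitting times.

\begin{lem}\label{lem:visit}
Fix $m$. For all large $n$ let $\rho_n$ be the gauge of degree $m$ and level $n+1$, with a fixed set $I$ in variant B. Suppose that $H\subset P_m\Z$ satisfies:
\begin{enumerate}[(i)]
\item for each $t\in H$ we have $\rho_n(t)\geq1$ for all large $n$;
\item for each $j\geq m$, the set $H\cup\{0\}$ meets at most $2^j$ residue classes modulo $P_{j+1}$.
\end{enumerate}
Then for every $v\in\Gamma_m$ there is $x\in X$ such that
$$
|x(a)-v(a)|\leq\eps_m\quad\text{and}\quad|x(t+a)-z_m(a)|\leq\eps_m\qquad(|a|\leq2P_m,\ t\in H).
$$
\end{lem}

\begin{proof}
Write $v=\alpha_m(r)$ with $r\in[0,1]$, and fix a large $n$. Since $\sum_j5\cdot2^j\eps_j<1$, assumption (ii) and \eqref{eq:count} give $s$ such that $s+t$ is a center of degree $m$ and level $n+1$ for every $t\in H\cup\{0\}$. Let $y=c^{s,\rho_n}_{n+1,m}(r)$, and let $|a|\leq2P_m$.

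As $b(s)=1$, Lemmas~\ref{lem:gauge}(i) and~\ref{lem:local} give $|y(s+a)-v(a)|\leq\eps_m$.

Now let $t\in H$ satisfy $\rho_n(t)\geq1$, so that $b(s+t)=0$. Apply Lemma~\ref{lem:local} at $s+t$. In case (a), $y(s+t+a)=z_{n+1}(s+t+a)=z_m(a)$, because $s+t$ is a center. In case (b), we have $x'=z_m$, so $|y(s+t+a)-z_m(a)|\leq\eps_m$.

By Lemma~\ref{lem:limit}, any limit point of the sequences $\sigma^sy\in\Gamma_{n+1}$, as $n\to\infty$, is as required.
\end{proof}

\begin{cor}\label{cor:hit}
For any nonempty open $U,V\subset X$ there is $m$ with the following property. If $t$ is a positive multiple of $P_m$ and $\rho(t)\geq1$ for some gauge $\rho$ of degree $m$, then $t\in N(U,V)$.
\end{cor}

\begin{proof}
Shifting both sets does not change $N(U,V)$, so assume that $z\in V$. Choose $h$ with $\sigma^hz\in U$. For large $m$, every point of $X$ within $\eps_m$ of $\sigma^hz_m$ on $[-2P_m,2P_m]$ lies in $U$, and likewise for $z_m$ and $V$. With $m$ and $I$ fixed, gauges do not decrease with the level. So Lemma~\ref{lem:visit} applies to $v=\sigma^hz_m$ and $H=\{t\}$.
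\end{proof}

The last two lemmas of this section distinguish the variants.

\begin{lem}\label{lem:A}
For all $x\in X_A$ and $a\in A$ we have $\|\sigma^ax-x\|\leq1/48$. Consequently, $(X_A,\sigma)$ is not mildly mixing.
\end{lem}

\begin{proof}
We show that $|x(t+a)-x(t)|\leq\sum_{j<n}\eps_j$ for $x\in\Gamma_n$, $t\in\Z$ and $a\in A$. This is clear for $n=1$. At level $n+1$ we may discard from $a$ the terms $\omega_jP_j$ with $j>n$, so that $|a|\leq2P_n$.

On the base path, Lemma~\ref{lem:local}(i) adds at most $\eps_n$ to the bound for $\Gamma_n$. On a path of degree $m$, alternative (b) and Lemma~\ref{lem:gauge}(ii) add at most $\eps_m$ to the bound for $\Gamma_m$. This completes the induction. Since $\sum_j\eps_j=1/48$, the first assertion follows by passing to the limit.

The open sets $U=\{x\in X_A:x(0)<1/4\}$ and $V=\{x\in X_A:x(0)>3/4\}$ are nonempty, and $N(U,V)\cap A=\emptyset$. If $F$ is the IP set generated by $(P_j)$, then $F-F\subset A$. Now apply Lemma~\ref{lem:crit}.
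\end{proof}

\begin{lem}\label{lem:B}
The system $(X_B,\sigma)$ is rigid along $(P_l)$.
\end{lem}

\begin{proof}
Put $u_l(x,t)=|x(t+P_l)-x(t)|$ and fix $q$. We claim that for $n\geq q$, $x\in\Gamma_n$ and $t\in\Z$, at most $q+2k_q$ indices $l$ satisfy
$$
u_l(x,t)>\eps_q+\sum_{q\leq j<n}\eps_j.
$$
On $\Gamma_n$ we have $u_l=0$ for $l\geq n$, which settles the case $n=q$.

Consider level $n+1$. On the base path, Lemma~\ref{lem:local}(i) gives $x'\in\Gamma_n$ with $u_l(x,t)\leq u_l(x',t)+\eps_n$ for all $l$, so the induction hypothesis applies.

Let $x$ lie on a path of degree $m$, and suppose that (b) holds, with $x'\in\Gamma_m$. We use Lemma~\ref{lem:gauge}(iii). If $m\geq q$, then $u_l(x,t)\leq u_l(x',t)+\eps_m$ for all $l$, and the induction hypothesis applies again. If $m<q$, then for $l\geq q$ with $l\notin I$ we have $u_l(x',t)=0$, and so $u_l(x,t)\leq\eps_l\leq\eps_q$. There are at most $q+2k_m\leq q+2k_q$ other indices. This proves the claim.

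The condition that $u_l(x,t)>3\eps_q$ for at most $q+2k_q$ indices $l$ is closed in $x$. It therefore holds for all $x\in X_B$ and $t\in\Z$. As $q$ is arbitrary, $x(t+P_l)\to x(t)$.
\end{proof}

\section{Applications}
\subsection{Solution to Question~\ref{que}}\label{sec:que}
Here we work in variant A. We first fit the return times of Lemma~\ref{lem:rigid} to Lemma~\ref{lem:visit}.

\begin{lem}\label{lem:H}
Let $(Y,S)$ be rigid along a sequence $(\tau_i)$ which tends to $0$ in $\Z_2$, and let $m\geq1$. There is a set $H$ of positive multiples of $P_m$ which satisfies the assumptions of Lemma~\ref{lem:visit} and is such that every $y\in Y$ lies in the closure of $\{S^ty:t\in H\}$.
\end{lem}

\begin{proof}
Assume that all $\tau_i$ are positive, and put $k=k_m$. Let $j_i$ be the largest $j$ for which $P_j$ divides $\tau_i$. Then $j_i\to\infty$ and $d_{j_i}(\tau_i)\geq1$. Pass to a subsequence so that $m\leq j_1<j_2<\dots$ and
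\begin{equation}\label{eq:sparse}
(k+1)(\tau_1+\dots+\tau_{i-1})\leq P_{j_i},\qquad(k+2)^i\leq2^{j_i}.
\end{equation}
If $d_{j_i}(\tau_i)<k+1$, then \eqref{eq:P} gives $d_{j_i}((k+1)\tau_i)=(k+1)d_{j_i}(\tau_i)\geq k+1$. Passing to a further subsequence preserves \eqref{eq:sparse}. We may thus fix $K\in\{1,k+1\}$ with $d_{j_i}(K\tau_i)\geq k+1$ for all $i$.

Let $H$ consist of the sums $t(\kappa)=\sum_i\kappa_i\tau_i$, where $\kappa\in\{0,\dots,K\}^\N$ is finitely supported and has maximum $K$. The last assertion of the lemma is then Lemma~\ref{lem:rigid}.

Suppose that $\kappa_i=K$. The later terms of $t(\kappa)$ are divisible by $P_{j_i+1}$, and the earlier ones have sum at most $P_{j_i}$. So $d_{j_i}(t(\kappa))\geq k$, which gives assumption (i).

The residue of $t(\kappa)$ modulo $P_{j+1}$ depends only on those $\kappa_i$ with $j_i\leq j$. By \eqref{eq:sparse} they can be chosen in at most $2^j$ ways, including the zero choice. This gives assumption (ii).
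\end{proof}

\begin{thm}\label{thm:XA}
Let $(Y,S)$ be rigid. If it is transitive, then so is $X_A\times Y$. If it is minimal, then so is $X_A\times Y$.
\end{thm}

\begin{proof}
Write $X=X_A$. We may assume that the rigidity sequence $(\tau_i)$ is positive and converges in $\Z_2$ to some $\xi$. If $\xi\neq0$, its positive multiples are dense in $P\Z_2$, where $P$ is a power of $2$.

\textit{Transitivity.} Let $U,U'\subset X$ and $W_1,W_2\subset Y$ be nonempty open sets. Take $h>0$ with $W=W_1\cap S^{-h}W_2\neq\emptyset$, and put $V=\sigma^{-h}U'$. It suffices to find $t\in N(U,V)\cap N(W,W)$, because then $t+h\in N(U\times W_1,U'\times W_2)$. Let $m$ be given by Corollary~\ref{cor:hit} for $U,V$.

If $\xi=0$, the set $H$ of Lemma~\ref{lem:H} is contained in $N(U,V)$ and meets $N(W,W)$.

If $\xi\neq0$, choose $j\geq m$ with $P_j\geq P$, and then $L\geq1$ with $L\xi\equiv k_mP_j\pmod{P_{j+1}}$. Starting from a point of $W$, we can apply in succession $L$ maps $S^{\tau_i}$ with $\tau_i\equiv\xi\pmod{P_{j+1}}$ without leaving $W$. The sum $t$ of the exponents lies in $N(W,W)\cap P_m\Z$ and has $d_j(t)=k_m$. So $t\in N(U,V)$.

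\textit{Minimality when $\xi=0$.} Let $J$ be a minimal subset of $X\times Y$. It projects onto both coordinates. Fix $m$, take $H$ from Lemma~\ref{lem:H}, and let $x_m\in X$ be given by Lemma~\ref{lem:visit} for $v=\sigma z_m$. Choose $y_m$ with $(x_m,y_m)\in J$, and then $t_m\in H$ with $\dist(S^{t_m}y_m,y_m)<1/m$.

As $m\to\infty$, we have $x_m\to\sigma z$ and $\sigma^{t_m}x_m\to z$. Hence for any limit point $y$ of $(y_m)$, both $(\sigma z,y)$ and $(z,y)$ belong to $J$. The minimal sets $J$ and $(\sigma\times\id)(J)$ intersect, so they coincide. Since $X$ is minimal, $J=X\times Y$.

\textit{Minimality when $\xi\neq0$.} The cyclic permutation of $P$ points is rigid along $(2^i)$. By the previous case it is disjoint from $X$, so $(X,\sigma^P)$ is minimal.

Again let $J\subset X\times Y$ be minimal, and let $\lambda$ be an invariant probability measure on $J$. Its support is $J$ and its first marginal is $\mu$. Disintegrate it as $\lambda=\int\delta_x\times\lambda_x\,d\mu(x)$ and, using Lemma~\ref{lem:se}, put
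$$
\tilde\lambda=\int_{\Z_2}\delta_s\times\lambda_{\pi(s)}\,ds.
$$
This measure is invariant under $(s,y)\mapsto(s+1,Sy)$. The $\tau_i$-th iterates of that map converge pointwise to $(s,y)\mapsto(s+\xi,y)$, which therefore preserves $\tilde\lambda$ by dominated convergence. It follows that $\tilde\lambda$ is also invariant under $(s,y)\mapsto(s+P,y)$.

Applying $\pi\times\id$, we find that $\lambda$, and hence $J$, is invariant under $\sigma^P\times\id$. Thus $J=X\times Y$.
\end{proof}

A minimal system is never disjoint from a nontrivial factor of itself. So $X_A$ has no nontrivial rigid factor, and in particular no nontrivial uniformly rigid one. By Lemmas~\ref{lem:se} and~\ref{lem:A} it is minimal and not mildly mixing. This answers Question~\ref{que}.

\subsection{Proof of Theorem~\ref{main}}
It remains to pass to a finite alphabet. Choose $\beta\in(1/8,1/4)$ and $\beta'\in(3/4,7/8)$ with $\mu\{x:x(0)\in\{\beta,\beta'\}\}=0$. Let $X_0$ be the set of points of $X_A$ having no coordinate equal to $\beta$ or $\beta'$. It is invariant and has full measure, so it is dense. For $x\in X_0$ let $\hat x(t)$ be $0$, $1$ or $2$ according as $x(t)$ lies in $[0,\beta)$, $(\beta,\beta')$ or $(\beta',1]$.

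Let $\tilde X$ be the closure of $\tilde X_0=\{(x,\hat x):x\in X_0\}$ in $X_A\times\{0,1,2\}^\Z$, and let $\Sigma$ be its second projection. The first projection is a factor map onto $X_A$, under which each point of $X_0$ has exactly one preimage. In particular, $\tilde X$ is uniquely ergodic.

Let $Y$ be minimal and rigid. By Theorem~\ref{thm:XA}, every nonempty closed invariant subset of $\tilde X\times Y$ projects onto $X_A\times Y$. It therefore contains the dense set $\tilde X_0\times Y$, so $\tilde X\times Y$ is minimal. Taking $Y$ to be a point shows that $\tilde X$ is minimal.

Every nonempty open subset of $\tilde X$ meets $\tilde X_0$, so by compactness it contains the full preimage of a nonempty open subset of $X_A$. Hence $\tilde X\times Y$ is transitive whenever $X_A\times Y$ is. All these properties pass to the factor $\Sigma$. So $\Sigma$ is strictly ergodic and satisfies (i) and (ii).

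Finally, both symbols $0$ and $2$ occur in $\Sigma$. By Lemma~\ref{lem:A} they never occur in one sequence at positions whose difference is in $A$. Lemma~\ref{lem:crit} shows that $\Sigma$ is not mildly mixing.

\subsection{Proof of Theorem~\ref{main:2}}
The system $X_B$ is nontrivial, strictly ergodic and rigid by Lemmas~\ref{lem:limit}, \ref{lem:se} and~\ref{lem:B}. For any IP set $F$, the set $F-F$ contains the IP set obtained by omitting the first generator. By Lemma~\ref{lem:crit}, it is therefore enough to show that $N(U,V)$ meets every IP set $F$, for all nonempty open $U,V\subset X_B$.

Take $m$ from Corollary~\ref{cor:hit} and put $k=k_m$. By the pigeonhole principle, every tail of the sequence generating $F$ has a nonempty finite sum divisible by any given positive integer. So we can choose $t_1,\dots,t_{2k}\in F$, using disjoint sets of generators, such that the numbers $j_l=\max\{j:P_j\text{ divides }t_l\}$ satisfy
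$$
m<j_1<\dots<j_{2k},\qquad 2(t_1+\dots+t_{l-1})\leq P_{j_l}.
$$
Then $t=t_1+\dots+t_{2k}$ belongs to $F\cap P_m\Z$.

For each $l$ we have $d_{j_l}(t_l)\geq1$. The later summands are divisible by $P_{j_l+1}$, and the earlier ones have sum at most $P_{j_l}/2$. Hence $d_{j_l}(t)\geq1/2$. The gauge \eqref{eq:B} with $I=\{j_1,\dots,j_{2k}\}$ and $n=j_{2k}$ thus satisfies $\rho(t)\geq1$. By Corollary~\ref{cor:hit}, $t\in N(U,V)$, and so $X_B$ is mildly mixing.

\begin{thebibliography}{99}
\bibitem{AGW} E. Akin, E. Glasner and B. Weiss, \textit{Generically there is but one self homeomorphism of the Cantor set}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3613--3630.
\bibitem{BKO} J. P. Boro\'nski, J. Kupka and P. Oprocha, \textit{Mixing completely scrambled system exists}, arXiv preprint, 2016.
\bibitem{FKS} H. Furstenberg, H. Keynes and L. Shapiro, \textit{Prime flows in topological dynamics}, Israel J. Math. \textbf{14} (1973), 26--38.
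\bibitem{FW} H. Furstenberg and B. Weiss, \textit{The finite multipliers of infinite ergodic transformations}, in: The Structure of Attractors in Dynamical Systems, Lecture Notes in Math. 668, Springer, 1978, 127--132.
\bibitem{GM} S. Glasner and D. Maon, \textit{Rigidity in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 309--320.
\bibitem{GW} E. Glasner and B. Weiss, \textit{On the interplay between measurable and topological dynamics}, in: Handbook of Dynamical Systems, Vol. 1B, Elsevier, 2006, 597--648; arXiv:math/0408328.
\bibitem{HY} W. Huang and X. Ye, \textit{Topological complexity, return times and weak disjointness}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 825--846.
\bibitem{KW} Y. Katznelson and B. Weiss, \textit{When all points are recurrent/generic}, in: Ergodic Theory and Dynamical Systems I, Progr. Math. 10, Birkh\"auser, 1981, 195--210.
\bibitem{K} T. W. K\"orner, \textit{Recurrence without uniform recurrence}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 559--566.
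\bibitem{Shim} T. Shimomura, \textit{The construction of a completely scrambled system by graph covers}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2109--2120.
\end{thebibliography}

\end{document}
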